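\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ev}{ev}

\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\F{\overline F}

\begin{document}

\title[Vasconcelos' conjecture in height three]
{Vasconcelos' conjecture on Cohen-Macaulay conormal modules of ideals of height three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Vasconcelos conjectured that a syzygetic Cohen-Macaulay ideal $I$ of height three is Gorenstein if $I/I^2$ is Cohen-Macaulay. We prove this, in every characteristic, for the whole linkage class of any ideal of type at most two or with at most five generators, and for all homogeneous ideals with a pure resolution or a linear presentation.
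\end{abstract}

\maketitle

\section*{Introduction}

In what follows $(R,\m,k)$ is a regular local ring and $I$ is a proper ideal of $R$. We call $I$ {\it Cohen-Macaulay} (resp. {\it Gorenstein}) when $R/I$ is so. We write $\mu(I)$ for the minimal number of generators of $I$ and $r(I)$ for the Cohen-Macaulay type of $R/I$. The ideal $I$ is {\it syzygetic} if the natural map from its symmetric square $S_2I$ onto $I^2$ is an isomorphism. It is {\it licci} if it lies in the linkage class of a complete intersection.

The square of a Cohen-Macaulay ideal is seldom Cohen-Macaulay. Gorenstein ideals of height three are an exception \cite{He}, and in $1987$ Vasconcelos proposed that they are characterized in this way \cite[Conjecture (B)]{Va}.
\smallskip

\noindent {\bf Conjecture.} {\it Let $I$ be a syzygetic Cohen-Macaulay ideal of height three. If $I/I^2$ is Cohen-Macaulay, then $I$ is Gorenstein.}
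\smallskip

Vasconcelos treated homogeneous ideals of type two with a pure resolution. Huneke and Ulrich \cite{HU2} proved that a licci ideal which is generically a complete intersection and has a Cohen-Macaulay square is Gorenstein, and they asked whether ``licci'' can be replaced by ``Cohen-Macaulay''. Mantero and Xie \cite{MX} answered this positively for stretched algebras, most short algebras and algebras of small multiplicity, and negatively for an ideal of height five.

The conjecture has also guided the study of second powers of squarefree monomial ideals. Rinaldo, Terai and Yoshida \cite{RTY} showed that a Stanley-Reisner ideal whose square is Cohen-Macaulay over all fields is Gorenstein. Hoang and Trung \cite{HT} showed that the square of an edge ideal is Cohen-Macaulay exactly when the graph is triangle-free and Gorenstein. Outside the licci ideals, then, the known cases rest on a combinatorial structure or on a special Hilbert function.

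In conditions (a) and (b) of our main result no such assumption is made, and $R$ need not contain a field.
\smallskip

\noindent {\bf Theorem \ref{main}.} {\it Let $I$ be a Cohen-Macaulay ideal of height three which satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] some ideal in the linkage class of $I$ has type at most two, or has at most five generators;
\item[(b)] the product $\Tor_1^R(R/I,k)\cdot\Tor_2^R(R/I,k)$ is nonzero;
\item[(c)] $I$ is the localization, at the irrelevant ideal of a polynomial ring over a field, of a homogeneous ideal with a pure resolution or a linear presentation.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item $I$ is Gorenstein;
\item $I$ is syzygetic and $I/I^2$ is Cohen-Macaulay;
\item $I$ is syzygetic and $I^2$ is Cohen-Macaulay.
\end{enumerate}}
\smallskip

Class (a) contains all licci ideals of height three, and it is strictly larger: there are non-licci ideals of type two, and non-licci ideals with five generators \cite{CVW}. We do not settle the conjecture in full. What remains is reduced in Corollary \ref{rest} to ideals with at least six generators, type at least three and trivial multiplication on $\Tor$.

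The proof of (a) uses two quadratic identities, one for the generators of an ideal of type two and one for the syzygies of an ideal with five generators. Each makes a space of matrices over $k$ consist of matrices of minimal rank, and the hypothesis of the conjecture makes that space too large. These identities were suggested by the Pl\"ucker relations among the higher structure maps of a resolution of length three (see \cite{GNW}), but that theory is not used. The idea of studying $I^2$ through the symmetric square of the resolution and its dual goes back to \cite{Va}, and the generic links in Section $3$ are those of Huneke and Ulrich \cite{HU1}.

Section $1$ fixes notation and collects the facts on deformation and linkage that we need. Section $2$ deals with ideals of finite colength. Section $3$ passes to linkage classes and proves the main theorem.

\section{Preliminaries}

Let $I$ be a Cohen-Macaulay ideal of height three, and put $n=\mu(I)$ and $r=r(I)$. The minimal free resolution of $R/I$ has the form
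$$0\longrightarrow F_3\xrightarrow{\ d_3\ }F_2\xrightarrow{\ d_2\ }F_1\xrightarrow{\ d_1\ }R,$$
where $F_1,F_2,F_3$ have ranks $n$, $m=n+r-1$ and $r$. Its dual resolves the canonical module $\omega$ of $R/I$, whose annihilator is $I$. By \cite{BE} the resolution is a differential graded algebra, and this structure induces the product on the spaces $\F_i=F_i\otimes k=\Tor_i^R(R/I,k)$.

Let $(\bigwedge F_1,\partial)$ be the Koszul complex of $d_1$, with cycles $Z_i$, boundaries $B_i$ and homology $H_i$. Then $Z_1=d_2(F_2)$, and $\F_1\cdot\F_1=0$ if and only if $B_1\subseteq\m Z_1$. We have $H_i=0$ for $i>n-3$ and $H_{n-3}\cong\omega$. The module $S_2I$ is the cokernel of the map $F_2\otimes F_1\to S_2F_1$ induced by $d_2$, and by \cite{SV}
$$\delta(I):=\ker(S_2I\to I^2)\cong (Z_1\cap IF_1)/B_1.$$

We say that an ideal $I$ has {\it property} (P) if it is Cohen-Macaulay of height three and $\pd_RS_2I\leqslant 2$.

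\begin{lem}\label{P}
For a Cohen-Macaulay ideal $I$ of height three, each of the conditions $(2)$ and $(3)$ of Theorem \ref{main} is equivalent to {\rm (P)}.
\end{lem}
\begin{proof}
The exact sequence $0\to I/I^2\to R/I^2\to R/I\to 0$ shows that $(2)$ and $(3)$ are equivalent. If $(3)$ holds, then $S_2I\cong I^2$ has projective dimension two. Suppose conversely that (P) holds. Every associated prime of $S_2I$ then has height at most two. Since $\delta(I)$ is supported on $V(I)$, it is zero. Hence $\pd_RR/I^2\leqslant 3$, and $I^2$ is Cohen-Macaulay.
\end{proof}

Property (P) clearly passes to localizations at primes containing $I$, and to flat local extensions of regular local rings. It is also unaffected by deformation.

\begin{lem}\label{deform}
Let $(S,\n)$ be a regular local ring, $J$ a Cohen-Macaulay ideal of $S$ of height three, and $x\in\n\setminus\n^2$ an element regular on $S/J$. Put $R=S/(x)$ and $I=JR$. Then $J$ has property {\rm (P)} if and only if $I$ does.
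\end{lem}
\begin{proof}
We have $I\cong J/xJ$, so $S_2I\cong S_2J/xS_2J$. If $J$ is syzygetic, then $x$ is regular on $S_2J\cong J^2$, and $\pd_SS_2J=\pd_RS_2I$. By Lemma \ref{P} it therefore suffices to show that $\delta(I)=0$ implies $\delta(J)=0$. If $\delta(I)=0$, the composite of the surjections
$$S_2J/xS_2J\longrightarrow J^2/xJ^2\longrightarrow I^2$$
is bijective. As $x$ is regular on $J^2$, the kernel of the first map is $\delta(J)/x\delta(J)$. Nakayama's lemma gives $\delta(J)=0$.
\end{proof}

If $\dim R>3$, prime avoidance provides an element of $\m\setminus\m^2$ regular on $R/I$. Factoring it out changes neither $n$, nor $r$, nor the algebra $\Tor^R(R/I,k)$. A statement involving only these data and (P) can thus be checked for $\m$-primary ideals in dimension three.

Two ideals $I$ and $J$ are {\it directly linked} if $J=\fa:I$ and $I=\fa:J$ for an ideal $\fa\subseteq I\cap J$ generated by a regular sequence. Direct links generate the equivalence relation whose classes are the linkage classes.

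\begin{lem}\label{link}
Let $I$ be a Cohen-Macaulay ideal of height three, let $\fa\subsetneq I$ be generated by a regular sequence $a_1,a_2,a_3$, and put $J=\fa:I$. Then:
\begin{enumerate}
\item $J$ is Cohen-Macaulay of height three and is directly linked to $I$;
\item $r(J)=\mu(I/\fa)$ and $\mu(J)\leqslant r(I)+3$;
\item $\mu(J)\leqslant r(I)+2$ if the classes of $a_1,a_2$ in $\F_1$ have nonzero product in $\F_2$;
\item the formation of $J$ commutes with reduction modulo an element of $\m$ regular on $R/\fa$.
\end{enumerate}
\end{lem}
\begin{proof}
This is standard \cite{PS}. The canonical module of $R/J$ is $I/\fa$. Let $K$ be the Koszul complex of $a_1,a_2,a_3$, and let $K\to F$ be the algebra map that lifts $R/\fa\to R/I$. Its dual mapping cone yields a free resolution
$$0\longrightarrow F_1^*\longrightarrow F_2^*\oplus K_1^*\longrightarrow F_3^*\oplus K_2^*\longrightarrow K_3^*$$
of $R/J$, which is compatible with the reductions in $(4)$. Under the hypothesis of $(3)$ the component $F_2^*\to K_2^*$ has a unit entry.
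\end{proof}

We shall use two results on licci ideals. The first is due to Watanabe \cite{Wa}, and the second to Huneke and Ulrich \cite[Theorem $2.8$]{HU2}.

\begin{lem}\label{known}
\begin{enumerate}
\item If $k$ is infinite, every Gorenstein ideal of height three is licci.
\item If $I$ is licci and generically a complete intersection, and $I^2$ is Cohen-Macaulay, then $I$ is Gorenstein.
\end{enumerate}
\end{lem}

\section{Syzygetic ideals of finite colength}

In this section $\dim R=3$ and $I$ is $\m$-primary, so that (P) just says that $I$ is syzygetic. We use the acyclicity lemma in the following form: a complex of free $R$-modules of length at most three is acyclic if its homology in positive degrees has finite length.

Put $E=F_3^*$, $G=F_2^*$ and $\phi=d_3^*\colon G\to E$. Thus $\phi$ is a minimal presentation of $\omega$. Consider the complex
\begin{equation}\label{C}
\textstyle\bigwedge^2G\oplus(E\otimes F_1^*)\xrightarrow{\ \beta\ }E\otimes G\xrightarrow{\ \alpha\ }S_2E,
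\end{equation}
where $\alpha(u\otimes g)=u\,\phi(g)$ and
$$\beta(g\wedge g')=\phi(g)\otimes g'-\phi(g')\otimes g,\qquad \beta(u\otimes\xi)=u\otimes d_2^*(\xi).$$

\begin{lem}\label{exact}
The ideal $I$ has property {\rm (P)} if and only if the complex \eqref{C} is exact. In particular, $I$ has property {\rm (P)} if it is Gorenstein.
\end{lem}
\begin{proof}
Let $C$ be the second symmetric power of the resolution of $I$ (see \cite{We}):
$$0\to D_2F_3\to F_3\otimes F_2\to \textstyle\bigwedge^2F_2\oplus(F_3\otimes F_1)\to F_2\otimes F_1\to S_2F_1,$$
where $D_2$ is the second divided power. Then $H_0(C)=S_2I$. Away from $\m$ the resolution of $I$ splits, so $H_i(C)$ has finite length for $i\geqslant 1$. The acyclicity lemma, applied to $0\to C_4\to\cdots\to C_1$, gives $H_i(C)=0$ for $i\geqslant 2$. Moreover $\Ext^p_R(H_1(C),R)=0$ for $p\leqslant 2$. The spectral sequence $\Ext^p_R(H_q(C),R)\Rightarrow H^{p+q}(C^*)$ therefore yields
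$$\Ext^3_R(S_2I,R)\cong H^3(C^*).$$
The left side vanishes if and only if $\pd_RS_2I\leqslant 2$. The right side is the homology of \eqref{C}, which is $C_2^*\to C_3^*\to C_4^*$ up to signs.

If $r=1$, then $\alpha=\phi$, and $\ker\phi$ is the image of $d_2^*$. Hence \eqref{C} is exact.
\end{proof}

\begin{prop}\label{minors}
Suppose that $I$ has property {\rm (P)} and $r\geqslant 2$. Then:
\begin{enumerate}
\item $\F_1\cdot\F_2=0$;
\item $I\cdot\bigwedge^2E$ is contained in the image of $\bigwedge^2\phi\colon\bigwedge^2G\to\bigwedge^2E$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $e\in F_1$ and $f=d_1(e)$, and let $h\colon F_2\to F_3$ be multiplication by $e$. For $t\in F_3$ we have $et=0$, so the Leibniz rule gives $hd_3(t)=ft$. Thus $\phi h^*$ is multiplication by $f$ on $E$. For two distinct members $u,v$ of a basis of $E$, put
$$z=u\otimes h^*(v)-v\otimes h^*(u).$$
Then $\alpha(z)=fuv-fvu=0$. By Lemma \ref{exact}, $z$ lies in the image of $\beta$.

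That image is contained in $\m(E\otimes G)$, so $h^*(u)\in\m G$. As $u$ and $e$ are arbitrary, $(1)$ follows.

For $(2)$, apply $1\otimes\phi\colon E\otimes G\to E\otimes E$. This map sends $z$ to $f(u\otimes v-v\otimes u)$, kills $\beta(E\otimes F_1^*)$, and sends $\beta(g\wedge g')$ to $\phi(g)\otimes\phi(g')-\phi(g')\otimes\phi(g)$. Antisymmetrization $\bigwedge^2E\to E\otimes E$ is injective, so $f\,u\wedge v$ lies in the image of $\bigwedge^2\phi$.
\end{proof}

When $r=2$, part $(2)$ says that $I$ is generated by the maximal minors of $\phi$. The Pl\"ucker relations among these minors then lead to a contradiction.

\begin{prop}\label{two}
If $r=2$, then $I$ does not have property {\rm (P)}.
\end{prop}
\begin{proof}
Assume that it does, and identify $\bigwedge^2E$ with $R$. The $2\times2$ minors of $\phi$ annihilate $\omega$, so they belong to $I$. By Proposition \ref{minors} they generate $I$. Choose $\psi\colon\bigwedge^2G\to F_1$ with $d_1\psi=\bigwedge^2\phi$. Then $\psi$ is surjective by Nakayama's lemma.

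Take $g_1,\ldots,g_4\in G$ and write $\psi_{ij}=\psi(g_i\wedge g_j)$. By the Pl\"ucker relation, the element
$$\psi_{12}\psi_{34}-\psi_{13}\psi_{24}+\psi_{14}\psi_{23}\in S_2F_1$$
maps to zero in $I^2$. Since $I$ is syzygetic, it lies in the image of $F_2\otimes F_1$, and hence in $\m S_2F_1$.

Let a bar denote reduction modulo $\m$. For $\xi\in\F_1^{\,*}$, the form $s_\xi=\xi\circ\overline\psi\in\bigwedge^2\F_2$ has vanishing $4\times4$ Pfaffians by the above, so it is decomposable. As $\overline\psi$ is surjective, the forms $s_\xi$ make up a vector space $W$ of dimension $n$. Here $n\geqslant4$, since $I$ is not a complete intersection.

Each nonzero element of $W$ defines a line in the projective space of $\F_2$. Any two of these lines meet, because the sum of the two forms is decomposable. Lines that meet pairwise are coplanar or concurrent, and coplanar lines would give $\dim W\leqslant 3$. So $W\subseteq\lambda\wedge\F_2$ for some nonzero $\lambda\in\F_2$.

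Choose $g\in G$ with $\lambda(\overline g)=1$. Contraction with $\overline g$ is injective on $\lambda\wedge\F_2$, and so on $W$. Dually, $\overline\psi(\overline g\wedge\overline G)=\F_1$. Therefore $I$ is generated by the minors $\phi(g)\wedge\phi(g')$ with $g'\in G$. All of them lie in the ideal generated by the two coordinates of $\phi(g)$. That ideal is proper and has height at most two, a contradiction.
\end{proof}

For ideals with five generators we argue in a similar way, with syzygies in place of generators.

\begin{prop}\label{five}
Suppose that $I$ has property {\rm (P)}, that $n=5$ and that $\F_1\cdot\F_1=0$. Then $r=1$.
\end{prop}
\begin{proof}
Choose a basis $e_1,\ldots,e_5$ of $F_1$ such that the elements $f_i=d_1(e_i)$ with $i\leqslant3$ form a regular sequence. Let $\iota_i$ be contraction of $\bigwedge F_1$ with the $i$-th member of the dual basis. The $\iota_i$ are antiderivations which anticommute with $\partial=\sum f_i\iota_i$, so they act on Koszul homology. Let $X_1,\ldots,X_r\in Z_2$ represent generators of $H_2\cong\omega$.
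\smallskip

\noindent{\it Step $1$: the $5r$ elements $\iota_iX_j$ generate $Z_1$.}

The Koszul homology algebra of $I$ is that of $f_4,f_5$ over the self-injective ring $Q=R/(f_1,f_2,f_3)$. Multiplication $H_1\times H_1\to H_2\subseteq Q$ therefore identifies $H_1$ with $\Hom_Q(H_1,Q)$. So a submodule of $H_1$ with zero orthogonal is all of $H_1$.

Let $z=\sum z_ie_i\in Z_1$ have a class orthogonal to $\iota_i(u)$ for all $i$ and all $u\in H_2$. Since $[z]u\in H_3=0$, we get
$$0=\iota_i([z]u)=z_iu-[z]\,\iota_i(u)=z_iu.$$
The annihilator of $H_2$ is $I$, so $z\in Z_1\cap IF_1$. This module equals $B_1$ because $\delta(I)=0$. Hence the $\iota_iX_j$ generate $H_1$. As $B_1\subseteq\m Z_1$, they generate $Z_1$.
\smallskip

\noindent{\it Step $2$: a quadratic identity.}

Write $\Sym F_1=R[T_1,\ldots,T_5]$, and regard $B_1\subseteq Z_1$ as modules of linear forms. We claim that for all $X,Y\in Z_2$ and all $i,j$,
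\begin{equation}\label{quad}
(\iota_iX)(\iota_jY)-(\iota_jX)(\iota_iY)\in B_1Z_1\subseteq S_2F_1.
\end{equation}

We work in $\bigwedge F_1\otimes R[T]$ with the antiderivation $\iota_T=\sum T_i\iota_i$. It has square zero and anticommutes with $\partial$. Since $\iota_TX=-\sum_ie_i\otimes\iota_iX$, the left sides of \eqref{quad} are the coefficients of $\iota_TX\wedge\iota_TY$. Let $\ev$ be the substitution $T_i\mapsto f_i$. A linear form lies in $Z_1$ if and only if $\ev$ kills it.

The element $\iota_TX\wedge Y$ is a $3$-cycle with linear coefficients, and $H_3=0$. So $\iota_TX\wedge Y=\partial\eta$ for some $\eta\in\bigwedge^4F_1\otimes R[T]_1$. Then $\partial(\ev\eta)=\partial X\wedge Y=0$. Since $H_4=0$, we have $\ev\eta=\partial\gamma$ with $\gamma\in\bigwedge^5F_1$. The element $\eta'=\eta-\iota_T\gamma$ is killed by $\ev$, so its coefficients lie in $Z_1$. Using $\iota_T\partial\iota_T=0$ we find
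$$-\iota_TX\wedge\iota_TY=\iota_T\partial\eta=\iota_T\partial\eta'=\sum_{i<j}(T_if_j-T_jf_i)\,\iota_i\iota_j\eta'.$$
The forms $T_if_j-T_jf_i$ belong to $B_1$, and \eqref{quad} follows.
\smallskip

\noindent{\it Step $3$: reduction modulo $\m$.}

The complex $0\to\bigwedge^2F_3\to F_3\otimes F_2\to S_2F_2$ is acyclic away from $\m$, so by the acyclicity lemma it resolves $S_2Z_1$. Thus $S_2Z_1$ has positive depth. The kernel of $S_2Z_1\to S_2F_1$ has finite length, and so it is zero. Consequently \eqref{quad} holds already in $S_2Z_1$, where $B_1Z_1\subseteq\m S_2Z_1$.

Let $M$ be the $5\times r$ matrix whose entries are the classes of the $\iota_iX_j$ in $Z_1\otimes k=\F_2$. We view them as linear forms in the polynomial ring $\Sym\F_2$. We have just shown that the $2\times2$ minors of $M$ vanish. By unique factorization, $M$ is the product of a column and a row, one of which has constant entries. The entries of $M$ therefore span a space of dimension at most $\max\{5,r\}$. By Step $1$ they span $\F_2$, whose dimension is $r+4$. Hence $r=1$.
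\end{proof}

The graded case is a matter of counting.

\begin{prop}\label{graded}
Let $J$ be a syzygetic homogeneous ideal of finite colength in $A=k[x_1,x_2,x_3]$, with $n$ minimal generators and of type $r$.
\begin{enumerate}
\item If $J$ has a linear presentation, then $r=1$.
\item If $J$ has a pure resolution, then $n\leqslant5$ or $r\leqslant2$.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases the resolution of $A/J$ has the form
$$0\longrightarrow\bigoplus_{i=1}^rA(-b-q_i)\longrightarrow A(-b)^m\longrightarrow A(-a)^n\longrightarrow A,$$
where $p=b-a>0$ and all $q_i>0$. The polynomial $t^{-b}-nt^{-p}+m-\sum t^{q_i}$ in $t^{\pm1}$ vanishes to order three at $t=1$, whence
\begin{equation}\label{HK}
\sum q_i=np-b,\qquad \sum q_i^2=b^2-np^2.
\end{equation}

$(1)$ Here $p=1$. The inequality $\sum q_i^2\leqslant(\sum q_i)^2$ gives $n\geqslant 2b-1=2a+1$, with equality only if $r=1$. (This bound is known; see \cite{EHU}.) On the other hand,
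$$\binom{n+1}2=\dim_k(J^2)_{2a}\leqslant\dim_kA_{2a}=\binom{2a+2}2,$$
so $n\leqslant2a+1$.

$(2)$ Assume that $n\geqslant6$ and $r\geqslant3$, and put $c=b/p$. The $q_i$ are all equal, so \eqref{HK} gives $\sqrt n<c<n$ and
$$r=\rho(c),\qquad\text{where }\ \rho(w)=\frac{(n-w)^2}{w^2-n}.$$
The function $\rho$ is strictly decreasing on $(\sqrt n,n)$.

Put $\Theta(t)=1-\binom{n+1}2t^{2a}+nm\,t^{a+b}$. The presentation of $J^2\cong S_2J$ shows that the series $\Theta(t)/(1-t)^3$ has nonnegative coefficients. For every $N\geqslant1$ the same is true of
$$\frac{\Theta(t^N)}{(1-t)^3}=\frac{\Theta(t^N)}{(1-t^N)^3}\,(1+t+\cdots+t^{N-1})^3.$$
Fix a real number $y\geqslant1$, take the coefficient in degree $\lfloor N(2a+yp)\rfloor$, divide it by $N^2p^2/2$, and let $N$ tend to infinity. This gives
\begin{equation}\label{test}
(2c-2+y)^2+nm(y-1)^2\geqslant\binom{n+1}2y^2.
\end{equation}

First take $y=1$. Then $(2c-1)^2\geqslant n(n+1)/2>(2n+1)^2/9$, so $c>(n+2)/3$. For $n\geqslant8$ it follows that
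$$r<\rho\Big(\frac{n+2}3\Big)=\frac{4(n-1)}{n-4}\leqslant7.$$
For $n=7$ we have $c>3.1$, and for $n=6$ we have $c>2.75$. In both cases again $\rho(c)<7$. Thus $r\leqslant6$, and $m\leqslant n+5$.

Next, $\rho\big((2n+3)/5\big)=9(n-1)/(4n-9)\leqslant3\leqslant r$, so $c\leqslant(2n+3)/5$. Now \eqref{test} with $y=3/2$ gives
$$\Big(\frac{8n+7}{10}\Big)^2+\frac{n(n+5)}4\geqslant\frac98\,n(n+1),$$
that is, $47n^2-249n-98\leqslant0$. This is false for $n\geqslant6$.
\end{proof}

\section{Linkage classes and Cohen-Macaulayness of the conormal module}

From now on the dimension of $R$ is arbitrary. Call an ideal {\it exceptional} if it has property (P) and is not Gorenstein. By Lemma \ref{P}, the conjecture says that there are no exceptional ideals.

Property (P) is not preserved by linkage. To move within a linkage class we replace a chain of links by a generic one, following \cite{HU1}, and use that (P) is preserved by deformation and localization.

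Let $I_0,I_1,\ldots,I_e$ be Cohen-Macaulay ideals of height three in $R$, with $I_j$ directly linked to $I_{j-1}$ by $\fa_j$. We construct regular local rings $S_j$ and Cohen-Macaulay ideals $J_j\subset S_j$ of height three, starting from $S_0=R$ and $J_0=I_0$. The ring $S_j$ will be a localized polynomial ring over $R$, whose variables form a regular sequence on $S_j/J_j$ and specialize $J_j$ to $I_j$.

Let $g_1,\ldots,g_t$ generate $J_{j-1}$. Lift the three generators of $\fa_j$ to elements $\sum_ly_{il}g_l$ with $y_{il}\in S_{j-1}$. Let $(X_{il})$ be a $3\times t$ matrix of new variables. Let $S_j$ be the localization of $S_{j-1}[X_{il}]$ at the ideal generated by these variables and the maximal ideal of $S_{j-1}$. Put
$$b_i=\sum_l(y_{il}+X_{il})g_l,\qquad \fb_j=(b_1,b_2,b_3),\qquad J_j=\fb_j:J_{j-1}S_j.$$
The ideal $\fb_j$ specializes to $\fa_j$. So $b_1,b_2,b_3$ form a regular sequence, and the variables form a regular sequence modulo $\fb_j$. By Lemma \ref{link}, $J_j$ has the required properties.

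Let $\p$ be a prime of $S_{j-1}$ containing $J_{j-1}$. The residues of the $y_{il}+X_{il}$ at $\p S_j$ are algebraically independent over the residue field of $\p$. Hence:
\begin{itemize}
\item[($*$)] at $\p S_j$, the elements $b_1,b_2,b_3$ are part of a minimal generating set of $J_{j-1}S_j$. Moreover, if the product $\Tor_1\cdot\Tor_1$ of $J_{j-1}$ at $\p$ is nonzero, then so is the product of the classes of $b_1$ and $b_2$.
\end{itemize}

We first extend the theorem of Huneke and Ulrich to ideals that need not be generically complete intersections.

\begin{lem}\label{licci}
An exceptional ideal is not licci.
\end{lem}
\begin{proof}
Let $I$ be licci with property (P). Take a chain as above with $I_0$ a complete intersection and $I_e=I$. We show by induction that every $J_j$ is generically a complete intersection.

Let $\mathfrak q$ be a minimal prime of $J_j$. If $\mathfrak q$ contained $J_{j-1}$, it would equal $\p S_j$ for a minimal prime $\p$ of $J_{j-1}$. By induction $J_{j-1}$ is generated by three elements at $\p$. So by ($*$) we would have $\fb_j=J_{j-1}S_j$ at $\mathfrak q$, and $J_j$ would be the unit ideal there, which is absurd. Thus $\mathfrak q$ does not contain $J_{j-1}$, and $J_j=\fb_j$ at $\mathfrak q$.

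The ideal $J_e$ is licci, and it has property (P) by Lemma \ref{deform}. By Lemmas \ref{P} and \ref{known}(2) it is Gorenstein. Hence so is $I$.
\end{proof}

For an arbitrary chain, let $R_j$ be the localization of $S_j$ at the prime $\m S_j$, and put $L_j=J_jR_j$. Then $L_0=I_0$. The maps $R_{j-1}\to R_j$ are flat and local, and they change only the residue field.

\begin{lem}\label{chain}
Suppose that $I_e$ is exceptional and $e\geqslant1$. Then all $L_j$ are proper ideals, none of them is Gorenstein, and $L_e$ is exceptional. Moreover, for $1\leqslant j\leqslant e$,
$$r(L_j)=\mu(L_{j-1})-3\quad\text{and}\quad\mu(L_j)-3\leqslant r(L_{j-1}).$$
The inequality is strict for $j=1$ if the product $\Tor_1\cdot\Tor_1$ of $I_0$ is nonzero.
\end{lem}
\begin{proof}
Suppose that $L_0,\ldots,L_j$ are proper. Their extensions to $R_e$ lie in the linkage class of $I_0R_e$, which contains the exceptional ideal $I_eR_e$. The residue field of $R_e$ is infinite. So $L_j$ is not Gorenstein, by Lemmas \ref{known}(1) and \ref{licci}. In particular $\mu(L_j)\geqslant4$, and $L_{j+1}$ is proper if $j<e$. By induction, all $L_j$ are proper and not Gorenstein.

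The ideal $J_e$ has property (P) by Lemma \ref{deform}, and therefore so does its localization $L_e$. The numerical statements follow from ($*$) and Lemma \ref{link}.
\end{proof}

\begin{cor}\label{descent}
Let $I$ be an exceptional ideal. Then:
\begin{enumerate}
\item $\mu(I)\geqslant5$;
\item if $\F_1\cdot\F_1\ne0$, there is an exceptional ideal $I'$, in some regular local ring, with $\mu(I')\leqslant\mu(I)$ and $r(I')<r(I)$;
\item for every $I_0$ in the linkage class of $I$ there is an exceptional ideal $I'$, in some regular local ring, with
$$\min\{r(I'),\mu(I')-3\}\leqslant\min\{r(I_0),\mu(I_0)-3\}.$$
\end{enumerate}
\end{cor}
\begin{proof}
Choose a direct link $I_1$ of $I$, and apply Lemma \ref{chain} to the chain $I,I_1,I$. Since $L_1$ is not Gorenstein, $\mu(I)-3=r(L_1)\geqslant2$. This is $(1)$. Under the hypothesis of $(2)$ we have
$$\mu(L_2)\leqslant r(L_1)+3=\mu(I)\quad\text{and}\quad r(L_2)=\mu(L_1)-3<r(I),$$
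so we may take $I'=L_2$.

For $(3)$, apply Lemma \ref{chain} to a chain from $I_0$ to $I$. The number $\min\{r(L_j),\mu(L_j)-3\}$ does not increase with $j$, so we may take $I'=L_e$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $I$ be a Cohen-Macaulay ideal of height three which satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] some ideal in the linkage class of $I$ has type at most two, or has at most five generators;
\item[(b)] the product $\Tor_1^R(R/I,k)\cdot\Tor_2^R(R/I,k)$ is nonzero;
\item[(c)] $I$ is the localization, at the irrelevant ideal of a polynomial ring over a field, of a homogeneous ideal with a pure resolution or a linear presentation.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item $I$ is Gorenstein;
\item $I$ is syzygetic and $I/I^2$ is Cohen-Macaulay;
\item $I$ is syzygetic and $I^2$ is Cohen-Macaulay.
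\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{P}, conditions $(2)$ and $(3)$ both mean that $I$ has property (P). By Lemmas \ref{deform} and \ref{exact}, Gorenstein ideals have this property. It remains to show that no exceptional ideal satisfies (a), (b) or (c). By Lemma \ref{deform}, Propositions \ref{minors}(1), \ref{two} and \ref{five} hold in every dimension.

(a) There is no exceptional ideal of type two, by Proposition \ref{two}. Suppose that there is an exceptional ideal with at most five generators, in some regular local ring, and choose one of least type. By Corollary \ref{descent}(1),(2) it has exactly five generators and satisfies $\F_1\cdot\F_1=0$. This contradicts Proposition \ref{five}. So every exceptional ideal $I'$ satisfies $\min\{r(I'),\mu(I')-3\}\geqslant3$. By Corollary \ref{descent}(3), the same inequality holds for every ideal in the linkage class of an exceptional ideal.

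(b) This case is Proposition \ref{minors}(1).

(c) Suppose that $I$ is exceptional. Extend the field to an infinite one, and factor out a maximal sequence of linear forms that is regular modulo $I$. We obtain a homogeneous ideal $J$ of finite colength in three variables, with the same graded Betti numbers. The graded module $\delta(J)$ vanishes at the irrelevant ideal by Lemma \ref{deform}, so $J$ is syzygetic. By (a) it has at least six generators and type at least three. This contradicts Proposition \ref{graded}.
\end{proof}

\begin{cor}\label{rest}
If the conjecture is false, then it fails for an $\m$-primary ideal $I$ of a three-dimensional regular local ring such that:
\begin{enumerate}
\item all products of elements of positive degree in $\Tor^R(R/I,k)$ vanish;
\item every ideal in the linkage class of $I$ has at least six generators and type at least three.
\end{enumerate}
\end{cor}
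\begin{proof}
Take an exceptional ideal of least type, and reduce it to dimension three by Lemma \ref{deform}. Then $\F_1\cdot\F_1=0$ by Corollary \ref{descent}(2). The remaining assertions follow from Theorem \ref{main}(a),(b).
\end{proof}

\begin{rem}
In case (a) we also obtain a positive answer to the question of Huneke and Ulrich, in which ``syzygetic'' is replaced by ``generically a complete intersection''. Assume that $2$ is a unit in $R$. A Cohen-Macaulay ideal of height three with at most five generators has Cohen-Macaulay Koszul homology \cite{AH}. In height three, the Cohen-Macaulayness of $H_1$ is an invariant of the whole linkage class \cite{Va}. An ideal of type at most two is directly linked to one with at most five generators, so $H_1$ is Cohen-Macaulay for every ideal $I$ as in (a).

If such an $I$ is generically a complete intersection, then the submodule $\delta(I)$ of $H_1$ vanishes at the minimal primes of $I$, and hence is zero. So $I^2$ is Cohen-Macaulay if and only if $I$ is Gorenstein. For example, the square of a radical Cohen-Macaulay ideal of height three and type two is never Cohen-Macaulay.
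\end{rem}

\end{document}
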